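\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{times,fullpage,microtype,booktabs,xspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\nash}{\ensuremath{\mathsf{NASH}}\xspace}
\newcommand{\util}{\ensuremath{\mathsf{UTIL}}\xspace}
\newcommand{\ues}{\ensuremath{\mathsf{UES}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}

\title{The Price of Strategyproofness in Approval-based Budget Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approval-based budget division asks how to split a divisible resource among candidates when every voter names the candidates she likes. Aziz, Lederer, and Vollen recently showed that exact fairness is compatible with approximate strategyproofness in this model. We ask the converse question: how fair can a strategyproof rule be? We prove that every strategyproof rule for $n$ voters misses both average fair share and the core by a factor of $\Omega(n/\log^3 n)$. Since random dictatorship achieves a factor of $n$, no strategyproof rule is substantially fairer in the worst case. More generally, if a lie may increase a voter's utility by at most $\eps$, the best achievable factor is $\min\{n,1/\eps\}$ up to polylogarithmic terms. It is attained by random dictatorship or by a mixture of the utilitarian rule and the Nash product rule. Finally, we show that a group that forms a fraction $\sigma$ of the electorate and approves a common candidate cannot be guaranteed an average utility above $e^{1-1/\sigma}$ by any strategyproof rule. Our proofs are elementary and assume neither efficiency nor anonymity nor neutrality.
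\end{abstract}

\section{Introduction}

A city that funds local projects, a group of donors that supports charities, and a club that schedules its activities all have to divide a common resource among options that many people enjoy at once. In \emph{approval-based budget division}, a model due to Bogomolnaia et al.~\cite{BMS05}, each voter reports the candidates she approves, a \emph{distribution rule} divides the resource, and a voter's utility is the total share of her approved candidates.

Three requirements dominate the study of such rules. \emph{Strategyproofness} means that lying never pays, \emph{efficiency} excludes Pareto improvements, and \emph{fairness} gives every group of voters an influence in line with its size. The central fairness notions that take shared interests into account are \emph{average fair share (AFS)} and the \emph{core} \cite{ABM20,FGM16}. For example, if $10\%$ of the voters approve a common candidate, then AFS demands that their average utility is at least $0.1$, which they could obtain by pooling their parts of the resource.

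These requirements are incompatible: by a computer-aided theorem of Brandl et al.~\cite{BBPS21}, a strategyproof and efficient rule must sometimes leave a voter with utility $0$. Aziz et al.~\cite{ALV26} responded by relaxing strategyproofness. They proved that a voter can at most double her utility by manipulating the Nash product rule (\nash), which is efficient and satisfies both fairness notions. They also asked what can be achieved when several of the requirements are approximated at once. The most basic case of this question is whether one can keep strategyproofness and approximate fairness instead. The strategyproof rules analyzed so far miss AFS and the core by a factor that is at least linear in the number of voters \cite{ALL+25}. Yet, to our knowledge, no earlier result excludes a strategyproof rule that misses them only by a factor of $2$.

\paragraph{Contribution.} We determine the tradeoff between strategyproofness and fairness up to polylogarithmic factors. Call a rule \emph{$\eps$-strategyproof} if no lie raises the utility of a voter by more than $\eps$, and let $\mu=\min\{n,1/\eps\}$, where $n$ is the number of voters. Our main result (Theorem~\ref{thm:main}) is that every $\eps$-strategyproof rule misses AFS and the core by a factor of
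\[\Omega\bigl(\mu/\log^3\mu\bigr).\]
A factor of $\mu$ is achieved by random dictatorship or by mixing \nash with the utilitarian rule (Theorem~\ref{thm:upper}). For $\eps=0$, this shows that the poor guarantees of the known strategyproof rules are forced by strategyproofness alone, and that giving up efficiency does not help. The two ways of relaxing the requirements are thus very different. Tolerating manipulations by a factor of $2$ permits exact fairness, whereas tolerating unfairness by a factor of $n^{0.99}$ does not permit exact strategyproofness.

We add two results showing that the conflict is not confined to extreme instances. First, while our main proof uses exponentially many candidates, strategyproof rules already lose a factor of $\Omega(n^{1-1/d})$ with polynomially many candidates, for every fixed $d\geq 2$. In terms of the number $m$ of candidates, they lose a factor of $\Omega(m^{1/3})$ (Theorem~\ref{thm:poly}). Second, large groups are affected too. No strategyproof rule guarantees an average utility above $e^{1-1/\sigma}$ to a fraction $\sigma$ of the voters with a common candidate (Theorem~\ref{thm:share}). For the $10\%$ group above, this is less than $0.00013$ instead of $0.1$. Figure~\ref{fig:overview} summarizes our bounds on the approximation factor.

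\begin{figure}[t]
\centering
\begin{tabular}{llcc}
\toprule
Incentive requirement & Parameter & Lower bound for all rules & Upper bound\\
\midrule
strategyproof & $n$ & $\Omega(n/\log^3 n)$ & $n$\\
$\eps$-strategyproof & $\mu=\min\{n,1/\eps\}$ & $\Omega(\mu/\log^3\mu)$ & $\mu$\\
strategyproof & $m$ & $\Omega(m^{1/3})$ & $\sqrt m$\\
incentive ratio $2$ & -- & $1$ & $1$ \cite{ABM20,ALV26}\\
\bottomrule
\end{tabular}
\caption{The best approximation factor to AFS and to the core under different incentive requirements. The lower bounds in the first three rows are the results of this paper. The lower bound in the second row also applies to all rules with incentive ratio at most $1+\eps$.}
\label{fig:overview}
\end{figure}

\paragraph{Related Work.} The impossibility theorems of Bogomolnaia et al.~\cite{BMS05}, Duddy~\cite{Dud15}, and Brandl et al.~\cite{BBPS21} combine weak fairness conditions with exact efficiency. They are logically independent of our results, which drop efficiency and consider approximations of stronger fairness conditions. Closest to our work are two papers by Aziz et al. The first \cite{ALV26} shows that exact AFS forces an incentive ratio of at least $2$. The second \cite{ALL+25} computes approximation factors for particular rules. These are $\Theta(n)$ for two strategyproof rules, whereas a monotonic but manipulable rule achieves $2$ for AFS and $\Theta(\log n)$ for the core. Like the proofs in \cite{BMS05,Dud15,ALV26}, ours use deviations to profiles whose symmetries constrain the outcome. The new ingredient is a way to combine many such deviations so that the harm they cause multiplies while the numbers of voters they need only add up.

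For ranked ballots, Ebadian et al.~\cite{EKPS24} proved that strategyproof rules lose a factor of $\Omega(\sqrt m)$ in proportional fairness. Their proof rests on a characterization of strategyproof rules for strict preferences that does not hold for approval ballots. For cardinal utilities, Fain et al.~\cite{FGM16} gave an approximately truthful mechanism that returns an approximate core outcome when there are many more voters than candidates. Strategyproofness also conflicts with proportionality when indivisible seats are assigned \cite{Pet18,DDE+23}, but the divisible counterparts of the axioms used there are satisfied by random dictatorship. Finally, for private goods, Cole et al.~\cite{CGG13} designed a strategyproof mechanism that gives every agent at least a $1/e$ fraction of her utility in the Nash solution. Our results rule out any such mechanism for public goods (see Remark~\ref{rem:burn}).

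\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$. Let $N=[n]$ be the set of voters and $C$ a set of $m$ candidates. A \emph{profile} $A=(A_i)_{i\in N}$ lists a non-empty \emph{ballot} $A_i\subseteq C$ for every voter, and $(A_{-i},A_i')$ is the profile in which voter $i$ reports $A_i'$ instead. A \emph{distribution} is a function $p\colon C\to[0,1]$ whose values sum to $1$. For $X\subseteq C$, we let $p(X)=\sum_{x\in X}p(x)$. The \emph{utility} of voter $i$ is $u_i(p)=p(A_i)$, and the average utility of a non-empty group $S\subseteq N$ is $\bar u_S(p)=\frac1{|S|}\sum_{i\in S}u_i(p)$. A \emph{(distribution) rule} $f$ returns a distribution $f(A)$ for every profile on any finite sets of voters and candidates. We write $f(A,x)$ and $f(A,X)$ for the shares of a candidate $x$ and of a set $X$.

\subsection{Fairness}

A non-empty group $S$ is \emph{cohesive} if $\bigcap_{i\in S}A_i\neq\emptyset$. The following two conditions have a parameter $\alpha\geq 1$ and become weaker as $\alpha$ grows. A rule satisfies a condition if all of its outcomes do.

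\paragraph{Approximate average fair share.} A distribution $p$ satisfies \emph{$\alpha$-AFS} if $\alpha\cdot\bar u_S(p)\geq |S|/n$ for every cohesive group $S$ \cite{ALL+25}.

\paragraph{Approximate core.} A distribution $p$ satisfies \emph{$\alpha$-core} if there are no non-empty group $S$ and distribution $p'$ such that $\frac{|S|}{n}u_i(p')>\alpha\cdot u_i(p)$ for all $i\in S$ \cite{FGM16}. Some authors let a group object as soon as these inequalities hold weakly and one of them is strict. This gives a more demanding condition, to which our lower bounds apply as well.

\subsection{Strategyproofness and Symmetry}

We use an additive relaxation of strategyproofness, as in \cite{FGM16}.

\begin{definition}[$\eps$-Strategyproofness]
A rule $f$ is \emph{$\eps$-strategyproof} if $u_i(f(A_{-i},A_i'))\leq u_i(f(A))+\eps$ for all profiles $A$, voters $i$, and ballots $A_i'$, where $u_i$ refers to the ballot $A_i$. It is \emph{strategyproof} if this holds for $\eps=0$.
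\end{definition}

A rule has \emph{incentive ratio} at most $\gamma$ if always $u_i(f(A_{-i},A_i'))\leq\gamma\cdot u_i(f(A))$. Utilities are at most $1$, so an incentive ratio of at most $1+\eps$ implies $\eps$-strategyproofness.

For permutations $\pi$ of $N$ and $\tau$ of $C$, let $A^{\pi,\tau}$ be the profile in which voter $\pi(i)$ reports $\tau(A_i)$. A rule is \emph{symmetric} (that is, anonymous and neutral) if $f(A^{\pi,\tau},\tau(x))=f(A,x)$ for all $A$, $\pi$, $\tau$, and $x$. Symmetry is only a tool in our proofs and is not assumed in any theorem.

\subsection{Distribution Rules}

Three standard rules appear in our upper bounds.

\paragraph{Random dictatorship.} Under the rule \ues, each voter $i$ splits a share of $1/n$ equally among the candidates in $A_i$.

\paragraph{Utilitarian rule.} \util splits the resource equally among the candidates with the most approvals. This rule is strategyproof \cite{BMS05} and maximizes $\sum_{i\in N}u_i(p)$.

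\paragraph{Nash product rule.} \nash selects a maximizer of $\prod_{i\in N}u_i(p)$. We need the following known facts about it.

\begin{theorem}[Aziz et al.~\cite{ABM20,ALV26}]\label{thm:known}
\nash satisfies $1$-AFS and $1$-core, and its incentive ratio is $2$.
\end{theorem}

\section{Theoretical Results}

In Section~\ref{sec:poly}, we give a short proof that strategyproof rules lose polynomial factors. Section~\ref{sec:main} contains our main theorem, and Section~\ref{sec:upper} shows that it is nearly tight. All lower bounds use three simple observations, which we prove in Appendix~\ref{app:aux}. The first is a standard symmetrization argument (see, e.g., \cite{EKPS24}).

\begin{lemma}\label{lem:aux}
The following statements hold.
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item For every $\eps$-strategyproof rule $f$, there is a symmetric $\eps$-strategyproof rule $f^*$ with the following property. For every profile $A$ and cohesive group $S$, there are $\pi$ and $\tau$ such that, in the profile $A^{\pi,\tau}$, the rule $f$ gives the cohesive group $\pi(S)$ an average utility of at most $\bar u_S(f^*(A))$.
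\item Let $f$ be strategyproof, let all voters in a group $H$ report the same ballot $X$ in $A$, and let $A'$ differ from $A$ only in the ballots of $H$. Then $f(A,X)\geq f(A',X)$.
\item Let $S$ be cohesive and $\bar u_S(p)\leq\delta$ for some $\delta>0$. If $p$ satisfies $\alpha$-AFS or $\alpha$-core, then $\alpha\geq\frac{|S|}{4n\delta}$.
\end{enumerate}
\end{lemma}

By Claims (1) and (3), it is enough to consider a symmetric rule and to find a large cohesive group with a small average utility.

\subsection{Lower Bounds with Few Candidates}\label{sec:poly}

In our first construction, a cohesive group $L$ faces $d$ opposing groups. Candidates have $d$ coordinates, and each opposing group cares about only one of them. By imitating the voters in $L$, an opposing group can make all values of its coordinate symmetric. The rule must therefore give little to the value that this group dislikes, which is the value that $L$ agrees on. Other values are acceptable to only a few voters in $L$, and these losses multiply over the coordinates. To this end, we use that polynomials of low degree have few roots, as in the designs of Nisan and Wigderson~\cite{NW94}.

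\begin{theorem}\label{thm:poly}
Let $d\geq2$ be an integer, $q$ a prime, and $f$ a strategyproof rule. There is a profile $A$ with $n=q^{d-1}(1+d(q-1))$ voters and $m=q^{d(d+1)/2}$ candidates that has a cohesive group $L$ with
\[|L|=q^{d-1}\qquad\text{and}\qquad \bar u_L(f(A))\leq\frac{e\,(d-1)!}{q^d}.\]
In particular, if $f(A)$ satisfies $\alpha$-AFS or $\alpha$-core, then $\alpha\geq q^{d-1}/(4e\cdot d!)$.
\end{theorem}

\begin{proof}
By Claim (1) of Lemma~\ref{lem:aux}, we may assume that $f$ is symmetric. The candidates are all tuples $g=(g_1,\dots,g_d)$, where $g_t$ is one of the $q^t$ formal polynomials over $\F_q$ of degree less than $t$ (including the zero polynomial). Let $Z_t=\{g\in C\colon g_t=0\}$ and $P=\{0\}\times\F_q^{d-1}$. For $t\in[d]$, $a\in P$, and $c\in\F_q$, we define the ballot
\[B_t(a,c)=\{g\in C\colon g_t(a_t)=c\text{ and }g_s(a_s)=0\text{ for all }s\neq t\}.\]
Note that $B_t(a,0)$ does not depend on $t$. The profile $A$ consists of the following voters.
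\begin{itemize}[itemsep=0pt]
\item The group $L$ contains one voter with ballot $B_1(a,0)$ for each $a\in P$.
\item For each $t\in[d]$, the group $H_t$ contains $(q-1)q^{d-1}$ voters with ballot $C\setminus Z_t$.
\end{itemize}
All voters in $L$ approve $(0,\dots,0)$, so $L$ is cohesive. Let $p=f(A)$.

We first show that $p(Z_t)\leq q^{-t}$ for every $t\in[d]$. Let $A^t$ be the profile in which the voters in $H_t$ instead report the ballots $B_t(a,c)$ with $a\in P$ and $c\neq0$, one ballot per voter. The voters in $L\cup H_t$ then correspond to the pairs $(a,c)\in P\times\F_q$. For a polynomial $r$ of degree less than $t$, consider the permutation of $C$ that adds $r$ to the $t$-th coordinate. It maps $B_t(a,c)$ to $B_t(a,c+r(a_t))$ and fixes $C\setminus Z_s$ for all $s\neq t$. Hence, it leaves $A^t$ unchanged up to renaming the voters. By symmetry, $f(A^t)$ gives the same total share to each of the $q^t$ values of the $t$-th coordinate, so $f(A^t,Z_t)=q^{-t}$. Claim (2) of Lemma~\ref{lem:aux}, applied to $H_t$, now yields $p(Z_t)\leq q^{-t}$.

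Next, we bound the utility of $L$. A candidate $g$ whose constant polynomial $g_1$ is non-zero is approved by no voter in $L$. For any other candidate $g$, let $t$ be the largest index with $g_t=0$. For each $s>t$, the polynomial $g_s$ has at most $s-1$ roots. The fraction of voters in $L$ who approve $g$ is therefore at most $\prod_{s=t+1}^d\frac{s-1}{q}=\frac{(d-1)!}{(t-1)!\,q^{d-t}}$. Since $g\in Z_t$, we get
\[\bar u_L(p)\leq\sum_{t=1}^d p(Z_t)\,\frac{(d-1)!}{(t-1)!\,q^{d-t}}\leq\frac{(d-1)!}{q^d}\sum_{t=1}^d\frac1{(t-1)!}\leq\frac{e\,(d-1)!}{q^d}.\]
The bound on $\alpha$ follows from Claim (3) of Lemma~\ref{lem:aux} because $|L|/n\geq1/(dq)$.
\end{proof}

Since $q^d\leq n\leq dq^d$, every fixed $d$ gives $\alpha=\Omega(n^{1-1/d})$ on profiles with $m\leq n^{(d+1)/2}$ candidates. For $d=2$, we have $m=q^3$ and thus $\alpha\geq m^{1/3}/(8e)$.

\subsection{The Tradeoff between Strategyproofness and Fairness}\label{sec:main}

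In the previous proof, large groups change their ballots one voter at a time. For $\eps$-strategyproof rules, this would lose $\eps$ for every member of a group. We now give a construction that loses $\eps$ only once per group and that also yields a stronger bound for $\eps=0$.

Each voter receives one of the \emph{roles} $0,1,\dots,T$, and the voters with role $0$ form the cohesive group. Each candidate belongs to one of the \emph{stages} $1,\dots,T+1$. A candidate of stage $j$ has room for only $s_j$ supporters with roles $0$ and $j$, where $s_j$ decreases geometrically. Any number of voters with roles $1,\dots,j-1$ can approve it. A voter with role $j$ who pretends to have role $0$ gets one of the scarce places in stage $j$ as often as the voters with role $0$ do. The rule could try to offset this by giving more places to truthful voters with role $j$. However, once role $0$ holds at most $s_{j+1}$ places, the candidate has the same supporters as a far larger number of candidates from later stages, and the liar approves almost all of these. Thus, whatever role $0$ receives in stage $j$ is an incentive to lie for role $j$. This leaves only the last stage, which is almost useless for the cohesive group.

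\begin{lemma}\label{lem:key}
Let $\ell,h,K,T,n$ be positive integers with $n\geq\ell+T(h+K)$, and let $\lambda>1$ be a real number such that $\theta=(\lambda-1)(\ell+K)/h$ is less than $1$. For every $\eps$-strategyproof rule $f$, there is a profile $A$ with $n$ voters that has a cohesive group $L$ with $|L|>\ell$ and
\[\bar u_L(f(A))\leq\frac{\ell+K}{\ell}\,\lambda^{-T}+\frac{T}{1-\theta}\Bigl(\eps+\frac3K\Bigr).\]
\end{lemma}

\begin{proof}
By Claim (1) of Lemma~\ref{lem:aux}, we may assume that $f$ is symmetric. We define a family of profiles, bound the gain from pretending to have role $0$ from above and from below, and compare the two bounds.\medskip

\textbf{Step 1: The profiles.} For $t\in[T+1]$, let $s_t=(\ell+K)\lambda^{1-t}$. A \emph{type} is a triple $(t,X,F)$ with $t\in[T+1]$, $X,F\subseteq N$, and $|X|\leq s_t$. Its \emph{stage} is $t$ and its \emph{rank} is $(n+1)t+|F|$. There are at most $Q=(T+1)4^n$ types. We set $M=4KQ$ and let $C$ contain exactly $M^\rho$ candidates of each type of rank $\rho$.

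For every voter $i$ and role $r\in\{0,\dots,T\}$, we define a ballot $B_i(r)$. Whether it contains a candidate of type $(t,X,F)$ is given by the following table.
\begin{center}
\begin{tabular}{l|cccc}
role & $r=0$ & $0<r<t$ & $r=t$ & $r>t$\\\hline
contained in $B_i(r)$ & iff $i\in X$ & iff $i\in F$ & iff $i\in X$ & never
\end{tabular}
\end{center}
These ballots are non-empty, as witnessed by the type $(1,\{i\},\emptyset)$ for $r=0$ and by $(T+1,\emptyset,N)$ for $r>0$.

A \emph{role assignment} is a partition $(N_0,\dots,N_T)$ of $N$ into non-empty sets. Its \emph{size vector} is $\nu=(n_0,\dots,n_T)$ with $n_r=|N_r|$, and its profile is the one in which every voter $i\in N_r$ reports $B_i(r)$. Let $p$ be the outcome of $f$ for this profile. For every role $j$, we define
\[U_j(\nu)=p(B_i(j))\text{ for }i\in N_j\qquad\text{and}\qquad V_j(\nu)=p(B_i(j))\text{ for }i\in N_0.\]
Thus, $U_j$ is the utility of a truthful voter with role $j$, and $V_j$ is the utility of a voter whose true role is $j$ but who reports role $0$. These numbers depend only on $j$ and $\nu$. Indeed, for every permutation $\pi$ of $N$, there is a permutation $\tau$ of $C$ that maps the candidates of each type $(t,X,F)$ to those of type $(t,\pi(X),\pi(F))$. It satisfies $\tau(B_i(r))=B_{\pi(i)}(r)$ for all $i$ and $r$, so the claim follows from the symmetry of $f$.

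Finally, let $\mathcal V$ be the set of all size vectors with $\ell<n_0\leq\ell+K$ and $n_j\geq h$ for all $j\in[T]$. If $\nu\in\mathcal V$, then $n_0\leq s_1$, so $(1,N_0,\emptyset)$ is a type. Hence, $N_0$ is a cohesive group with more than $\ell$ voters and average utility $U_0(\nu)$. It suffices to show that the average of $U_0(\nu)$ over $\mathcal V$ satisfies the bound in the lemma.\medskip

\textbf{Step 2: An upper bound on the gain.} We claim that, for every $j\in[T]$,
\begin{equation}\label{eq:upper}
\frac1{|\mathcal V|}\sum_{\nu\in\mathcal V}\bigl(V_j(\nu)-U_j(\nu)\bigr)\leq\eps+\frac eK.
\end{equation}
For $\nu\in\mathcal V$, let $\nu^j$ arise from $\nu$ by decreasing $n_0$ and increasing $n_j$ by one. In a role assignment with size vector $\nu^j$, a voter $i$ with role $j$ can report $B_i(0)$, which leads to the profile of a role assignment with size vector $\nu$. Thus, $\eps$-strategyproofness implies that $V_j(\nu)\leq U_j(\nu^j)+\eps$.

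For $k\in[K]$, let $c_k$ be the number of vectors in $\mathcal V$ with $n_0=\ell+k$. The map $\nu\mapsto\nu^j$ is injective, and $\nu^j\in\mathcal V$ unless $n_0=\ell+1$. Since $0\leq U_j\leq1$, it follows that
\[\sum_{\nu\in\mathcal V}U_j(\nu^j)\leq c_1+\sum_{\nu\in\mathcal V}U_j(\nu).\]
To obtain \eqref{eq:upper}, it remains to show that $c_1/|\mathcal V|\leq e/K$. Let $R=n-\ell-Th$, so that $R\geq TK$. Then $c_k=\binom{R-k+T-1}{T-1}$, which is positive and non-increasing in $k$. If $T=1$, we have $c_1=c_K$. If $T\geq2$, we use $R-K\geq(T-1)K$ to get
\[\frac{c_1}{c_K}=\prod_{z=1}^{T-1}\Bigl(1+\frac{K-1}{R-K+z}\Bigr)\leq\Bigl(1+\frac1{T-1}\Bigr)^{T-1}\leq e.\]
In both cases, $|\mathcal V|\geq Kc_K\geq Kc_1/e$, as required.\medskip

\textbf{Step 3: A lower bound on the gain.} Fix a role assignment with size vector $\nu\in\mathcal V$ and let $p$ be the outcome for its profile. For $W\subseteq N$, let $C_W$ be the set of candidates that are approved by exactly the voters in $W$. In what follows, we only consider sets $W$ with $C_W\neq\emptyset$, and we let $t(W)$ be the largest stage of a candidate in $C_W$. For $j\in[T+1]$, we define
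\[D_j=\sum_{W\colon t(W)=j}p(C_W)\,\frac{|W\cap N_0|}{n_0}\qquad\text{and}\qquad E_j=\sum_{W\colon t(W)>j}p(C_W).\]
We will show that, for every $j\in[T]$,
\begin{equation}\label{eq:lower}
V_j(\nu)\geq E_j+D_j-\frac1{4K}\qquad\text{and}\qquad U_j(\nu)\leq E_j+\theta D_j.
\end{equation}

For the first inequality, we call a candidate in $C_W$ \emph{dominant} if its rank is maximal within $C_W$. Candidates of the same type have the same supporters. So, if this maximal rank is $\rho$, then $C_W$ contains at least $M^\rho$ dominant candidates and at most $QM^{\rho-1}$ others. Swapping two candidates in $C_W$ does not change the profile, so $p$ is constant on $C_W$ by symmetry. Summing over all $W$, the candidates that are not dominant thus receive a total share of at most $Q/M=\frac1{4K}$.

Now let $(t,X,F)$ be the type of a dominant candidate $x\in C_W$. As $|F|\leq n$, a larger stage always means a larger rank, so $t=t(W)$. Moreover, $N_0\subseteq F$, since adding a voter from $N_0$ to $F$ increases the rank without changing the set of supporters. For every voter $i\in N_0$, this has two consequences.
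\begin{itemize}[itemsep=0pt]
\item If $t(W)>j$, then $x\in B_i(j)$ because $i\in F$.
\item If $t(W)=j$ and $i\in W$, then $x\in B_i(0)$. Hence, $i\in X$ and therefore $x\in B_i(j)$.
\end{itemize}
We infer that $p(B_i(j))\geq E_j+\sum_{W\ni i\colon t(W)=j}p(C_W)-\frac1{4K}$. Averaging over $i\in N_0$ gives the first inequality in~\eqref{eq:lower}.

For the second inequality, we write $U_j(\nu)=\sum_Wp(C_W)\,|W\cap N_j|/n_j$. The sets $W$ with $t(W)>j$ contribute at most $E_j$ to this sum. Those with $t(W)<j$ contribute nothing, because voters with role $j$ approve no candidate of an earlier stage. So let $t(W)=j$, and set $a=|W\cap N_0|$ and $b=|W\cap N_j|$. Since $W$ is the set of supporters of a candidate of stage $j$, it contains no voter with a role greater than $j$, and $a+b\leq s_j$.

We claim that $a>s_{j+1}$. Otherwise, $(j+1,W\cap N_0,W)$ is a type. Among the voters with roles $0,\dots,j$, its candidates are approved by exactly those in $W$, and they are approved by no voter with a greater role. These candidates therefore belong to $C_W$, which contradicts $t(W)=j$. It follows that $b<s_j-s_{j+1}=(\lambda-1)s_{j+1}<(\lambda-1)a$. Using $n_j\geq h$ and $n_0\leq\ell+K$, we conclude that
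\[\frac b{n_j}\leq\frac{(\lambda-1)a}{h}=\frac{\theta a}{\ell+K}\leq\theta\,\frac a{n_0}.\]
Hence, the sets $W$ with $t(W)=j$ contribute at most $\theta D_j$, which completes the proof of \eqref{eq:lower}.\medskip

\textbf{Step 4: Comparing the bounds.} By \eqref{eq:lower}, we have $(1-\theta)D_j\leq V_j(\nu)-U_j(\nu)+\frac1{4K}$ for all $j\in[T]$. Further, $D_{T+1}\leq s_{T+1}/\ell$ because a candidate of stage $T+1$ has at most $s_{T+1}$ supporters in $N_0$. Thus, every $\nu\in\mathcal V$ satisfies
\[U_0(\nu)=\sum_{j=1}^{T+1}D_j\leq\frac{\ell+K}{\ell}\,\lambda^{-T}+\frac1{1-\theta}\sum_{j=1}^T\Bigl(V_j(\nu)-U_j(\nu)+\frac1{4K}\Bigr).\]
We average this inequality over $\mathcal V$ and apply \eqref{eq:upper}. Since $e+\frac14<3$, the lemma follows.
\end{proof}

Our main theorem follows by halving the number of places in each of logarithmically many stages. We use the convention $1/0=\infty$ and have not tried to optimize the constants.

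\begin{theorem}\label{thm:main}
Let $n\geq2$, $\eps\in[0,\frac12]$, $\mu=\min\{n,1/\eps\}$, and $T=\lceil\log_2\mu\rceil$. For every $\eps$-strategyproof rule $f$, there is a profile $A$ with $n$ voters that has a cohesive group $L$ with
\[|L|>\frac n{6T}\qquad\text{and}\qquad\bar u_L(f(A))\leq\frac{76\,T^2}{\mu}.\]
In particular, if $f$ satisfies $\alpha$-AFS or $\alpha$-core on all profiles with $n$ voters, then
\[\alpha\geq\frac{\mu}{1824\,T^3}=\Omega\Bigl(\frac{\mu}{\log^3\mu}\Bigr).\]
\end{theorem}

\begin{proof}
If $n<6T$, then $76T^2/\mu>1$, and we can take $L=N$ in any profile in which all voters report the same ballot. Otherwise, let $K=\lfloor n/(6T)\rfloor$, so that $K\geq1$ and $K\geq n/(12T)$. We apply Lemma~\ref{lem:key} with $\ell=K$, $h=4K$, and $\lambda=2$. This is possible since $\theta=\frac12$ and $\ell+T(h+K)\leq6TK\leq n$. We obtain a cohesive group $L$ with $|L|\geq K+1>n/(6T)$ and
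\[\bar u_L(f(A))\leq2\cdot2^{-T}+2T\Bigl(\eps+\frac{36\,T}{n}\Bigr)\leq\frac{2+2T+72\,T^2}{\mu}\leq\frac{76\,T^2}{\mu}.\]
The bound on $\alpha$ follows from Claim (3) of Lemma~\ref{lem:aux}.
\end{proof}

For $\eps=0$, the group in Theorem~\ref{thm:main} may be a slowly vanishing fraction of the electorate. A different choice of parameters shows that groups of any fixed relative size $\sigma$ can only be guaranteed a utility that is exponentially small in $1/\sigma$.

\begin{theorem}\label{thm:share}
For all $\sigma\in(0,1)$ and $\delta>0$, there are $\eps>0$ and $n^*$ with the following property. For every $\eps$-strategyproof rule $f$ and every $n\geq n^*$, there is a profile $A$ with $n$ voters that has a cohesive group $L$ with $|L|\geq\sigma n$ and $\bar u_L(f(A))\leq e^{1-1/\sigma}+\delta$.
\end{theorem}

\begin{proof}
Let $a=1/\sigma-1$. We choose $b\in(0,a)$ and a positive integer $T$ such that $(1+b/T)^{-T}\leq e^{-a}+\delta/3$, and we set $\eps=\frac{\delta}{3T}(1-b/a)$. Further, let
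\[\lambda=1+\frac bT,\qquad\ell=\lceil\sigma n\rceil,\qquad K=\lfloor\sqrt n\rfloor,\qquad h=\Bigl\lfloor\frac{n-\ell}{T}\Bigr\rfloor-K.\]
Then $n\geq\ell+T(h+K)$. As $n$ grows, $h/n$ tends to $(1-\sigma)/T$, so $\theta$ tends to $b\sigma/(1-\sigma)=b/a<1$. Hence, Lemma~\ref{lem:key} applies for all large $n$. Its bound does not depend on $f$ and tends to $\lambda^{-T}+T\eps/(1-b/a)\leq e^{-a}+2\delta/3$, which proves the theorem.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} applies to every rule with incentive ratio at most $1+\eps$. By taking $n\geq1/\eps$, we see that a rule that satisfies $\alpha$-AFS or $\alpha$-core on all profiles has an incentive ratio of at least $1+\Omega\bigl(1/(\alpha\log^3(2\alpha))\bigr)$. The lower bounds also hold for rules that accept arbitrary linear or concave utility functions, since such rules can be restricted to approval utilities.
\end{remark}

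\begin{remark}\label{rem:burn}
The mechanism of Cole et al.~\cite{CGG13} for private goods achieves strategyproofness by discarding a part of the goods. This does not help in our setting. The proofs of Lemmas~\ref{lem:aux} and~\ref{lem:key} only use that the shares chosen by the rule are non-negative and sum to at most $1$. Hence, Theorems~\ref{thm:main} and~\ref{thm:share} remain true for rules that may leave a part of the resource unspent. In particular, no such rule can be strategyproof and give every voter a constant fraction of her utility under \nash, as it would then satisfy $\alpha$-AFS for a constant $\alpha$.
\end{remark}

\subsection{Optimality of the Bounds}\label{sec:upper}

We finally verify that simple rules match Theorem~\ref{thm:main} up to the factor $O(\log^3\mu)$, and that the loss in Theorem~\ref{thm:poly} is of the right polynomial kind in $m$. Claim (1) below is known \cite{ALL+25}. The rule in Claim (3) is modeled on the harmonic rule for ranked ballots \cite{BCH+15,EKPS24}. We denote by $p_{\mathit{uni}}$ the uniform distribution on $C$.

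\begin{theorem}\label{thm:upper}
Each of the following rules satisfies $\alpha$-AFS and $\alpha$-core for the stated value of $\alpha$.
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item \ues, which is strategyproof, for $\alpha=n$.
\item $2\eps\cdot\nash+(1-2\eps)\cdot\util$ with $\eps\in(0,\frac12]$, which is $\eps$-strategyproof, for $\alpha=\frac1{2\eps}$.
\item $\frac12\ues+\frac12p_{\mathit{uni}}$, which is strategyproof, for $\alpha=\sqrt m$.
\end{enumerate}
\end{theorem}

\begin{proof}
We consider the three rules in turn.\medskip

\textbf{Proof of Claim (1):} Under \ues, a voter's ballot only affects her own share of $1/n$, and all of this share goes to her approved candidates if she is truthful. Hence, the rule is strategyproof and $n\cdot u_i(\ues(A))\geq1$ for all $i\in N$, which implies both fairness conditions.\medskip

\textbf{Proof of Claim (2):} Suppose that a lie changes a voter's utility under \nash from $u$ to $u'$. By Theorem~\ref{thm:known}, we have $u\geq u'/2$ and so $u'-u\leq u'/2\leq\frac12$. As \util is strategyproof, the gain under the mixture is at most $2\eps\cdot\frac12=\eps$. Moreover, each voter obtains at least $2\eps$ times her utility under \nash, so both fairness conditions follow from Theorem~\ref{thm:known}.\medskip

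\textbf{Proof of Claim (3):} Strategyproofness follows from Claim (1). Let $p$ be the outcome for a profile $A$, let $S$ be a cohesive group with common candidate $x$, and set $r=\frac1n\sum_{i\in S}1/|A_i|$. Since \ues gives at least $r$ to $x$, every $i\in S$ has utility $u_i(p)\geq\frac r2+\frac{|A_i|}{2m}\geq\sqrt{r|A_i|/m}$. By the Cauchy--Schwarz inequality,
\[\sum_{i\in S}\frac1{u_i(p)}\leq\sqrt{\frac mr}\,\sum_{i\in S}\frac1{\sqrt{|A_i|}}\leq\sqrt{\frac mr}\,\sqrt{|S|\,nr}\leq n\sqrt m.\]
The inequality between the arithmetic and harmonic means now gives $\bar u_S(p)\geq|S|/(n\sqrt m)$, so $\sqrt m$-AFS holds. Further, every distribution $p'$ satisfies
\[\sum_{i\in N}\frac{u_i(p')}{u_i(p)}=\sum_{x\in C}p'(x)\sum_{i\colon x\in A_i}\frac1{u_i(p)}\leq n\sqrt m.\]
If some group $S$ and distribution $p'$ violated $\sqrt m$-core, each member of $S$ would contribute more than $n\sqrt m/|S|$ to the left-hand side, which is impossible.
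\end{proof}

\begin{remark}
The rule in Claim (2) obtains at least a $1-2\eps$ fraction of the maximal utilitarian welfare. Thus, for $\eps\in[\frac1n,\frac12)$, a nearly optimal fairness guarantee is compatible with approximating efficiency within a factor of $1/(1-2\eps)$. Since Theorem~\ref{thm:main} does not assume efficiency, accepting a larger efficiency loss improves the fairness guarantee by at most a polylogarithmic factor.
\end{remark}

\section{Conclusion}

We have studied how much fairness must be given up to obtain strategyproofness in approval-based budget division. With respect to AFS and the core, no strategyproof rule improves on random dictatorship by more than a polylogarithmic factor in the worst case. If voters may gain $\eps$ by lying, a simple mixture of \nash and \util is nearly optimal for large electorates. These results support the approach of Aziz et al.~\cite{ALV26}: any rule with a constant-factor guarantee for these fairness notions has to tolerate some manipulation.

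Several questions remain open. First, we do not know whether the bound $e^{1-1/\sigma}$ is attained, or even whether some strategyproof rule guarantees a positive constant to every cohesive third of the electorate. Second, there is a gap between $m^{1/3}$ and $\sqrt m$ when the loss is measured in the number of candidates. Third, our upper bound concerns additive gains, and this paper does not determine the best approximation factor for incentive ratios strictly between $1$ and $2$.

\begin{thebibliography}{99}

\bibitem{ABM20} H.~Aziz, A.~Bogomolnaia, and H.~Moulin. Fair mixing: The case of dichotomous preferences. \emph{ACM Transactions on Economics and Computation}, 8(4), 2020.

\bibitem{ALL+25} H.~Aziz, P.~Lederer, X.~Lu, M.~Suzuki, and J.~Vollen. Approximately fair and population consistent budget division via simple payment schemes. arXiv:2412.02435.

\bibitem{ALV26} H.~Aziz, P.~Lederer, and J.~Vollen. Approximate strategyproofness in approval-based budget division. arXiv:2605.11736, 2026.

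\bibitem{BMS05} A.~Bogomolnaia, H.~Moulin, and R.~Stong. Collective choice under dichotomous preferences. \emph{Journal of Economic Theory}, 122(2):165--184, 2005.

\bibitem{BCH+15} C.~Boutilier, I.~Caragiannis, S.~Haber, T.~Lu, A.~D. Procaccia, and O.~Sheffet. Optimal social choice functions: A utilitarian view. \emph{Artificial Intelligence}, 227:190--213, 2015.

\bibitem{BBPS21} F.~Brandl, F.~Brandt, D.~Peters, and C.~Stricker. Distribution rules under dichotomous preferences: Two out of three ain't bad. In \emph{Proceedings of ACM EC}, pages 158--179, 2021.

\bibitem{CGG13} R.~Cole, V.~Gkatzelis, and G.~Goel. Mechanism design for fair division. In \emph{Proceedings of ACM EC}, 2013. arXiv:1212.1522.

\bibitem{DDE+23} T.~Delemazure, T.~Demeulemeester, M.~Eberl, J.~Israel, and P.~Lederer. Strategyproofness and proportionality in party-approval multiwinner elections. In \emph{Proceedings of AAAI}, 2023. arXiv:2211.13567.

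\bibitem{Dud15} C.~Duddy. Fair sharing under dichotomous preferences. \emph{Mathematical Social Sciences}, 73:1--5, 2015.

\bibitem{EKPS24} S.~Ebadian, A.~Kahng, D.~Peters, and N.~Shah. Optimized distortion and proportional fairness in voting. \emph{ACM Transactions on Economics and Computation}, 12(1), 2024. arXiv:2205.15760.

\bibitem{FGM16} B.~Fain, A.~Goel, and K.~Munagala. The core of the participatory budgeting problem. In \emph{Proceedings of WINE}, pages 384--399, 2016.

\bibitem{NW94} N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{Journal of Computer and System Sciences}, 49(2):149--167, 1994.

\bibitem{Pet18} D.~Peters. Proportionality and strategyproofness in multiwinner elections. In \emph{Proceedings of AAMAS}, 2018. arXiv:2104.08594.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:aux}}\label{app:aux}

\textbf{Proof of Claim (1):} For permutations $\pi$ of $N$ and $\tau$ of $C$, we define $f^{\pi,\tau}(A,x)=f(A^{\pi,\tau},\tau(x))$. The utility of voter $i$ under $f^{\pi,\tau}$ in $A$ equals the utility of voter $\pi(i)$ under $f$ in $A^{\pi,\tau}$, and a deviation of $i$ to $A_i'$ corresponds to a deviation of $\pi(i)$ to $\tau(A_i')$. Hence, every $f^{\pi,\tau}$ is $\eps$-strategyproof, and so is the average $f^*$ of these rules over all pairs $(\pi,\tau)$. This average is symmetric because $(A^{\pi',\tau'})^{\pi,\tau}=A^{\pi\circ\pi',\tau\circ\tau'}$. Finally, $\bar u_S(f^*(A))$ is the average of the numbers $\bar u_S(f^{\pi,\tau}(A))$, so one of them is at most $\bar u_S(f^*(A))$. This number is the average utility that $f$ gives to $\pi(S)$ in $A^{\pi,\tau}$. If all voters in $S$ approve $x$ in $A$, then all voters in $\pi(S)$ approve $\tau(x)$ in $A^{\pi,\tau}$, so this group is cohesive.\medskip

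\noindent\textbf{Proof of Claim (2):} Starting from $A'$, we change the ballots of the voters in $H$ to $X$ one after another. No step decreases the share of $X$, since otherwise the voter concerned could manipulate by undoing the step when her true ballot is $X$. The last profile in this sequence is $A$.\medskip

\noindent\textbf{Proof of Claim (3):} If $p$ satisfies $\alpha$-AFS, then $\alpha\geq|S|/(n\delta)$ by definition. For the core, let $S'=\{i\in S\colon u_i(p)\leq2\delta\}$. Markov's inequality shows that $|S'|\geq|S|/2$. Let $p'$ give the whole resource to a candidate approved by all voters in $S$. If $\alpha<|S|/(4n\delta)$, then every $i\in S'$ satisfies
\[\alpha\cdot u_i(p)\leq2\alpha\delta<\frac{|S|}{2n}\leq\frac{|S'|}{n}\,u_i(p'),\]
so $p$ violates $\alpha$-core.\qed

\end{document}
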